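\documentclass[oneside,a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\title[Generic Finsler holonomy: a short proof]{A short proof that almost all
  Finsler metrics \\ have infinite dimensional holonomy group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hol}{\mathcal{H}ol}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\widehat{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Hubicska, Matveev and Muzsnay that
  an open dense set of Finsler metrics has infinite dimensional holonomy
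  group. It rests on an explicit perturbation which changes the curvature
  along a curve in a prescribed way and leaves the parallel translation along
  this curve unchanged.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Holonomy groups were introduced by \'E.~Cartan in the 1920s; they measure how
parallel translation depends on the path. In the same decade L.~Berwald
\cite{Berwald} attached a canonical connection to every Finsler metric. Its
parallel translation preserves the norm but need not be linear. The holonomy
group of a Finsler manifold is therefore a group of diffeomorphisms of the
unit sphere, or indicatrix, of a tangent space.

For a Riemannian metric this group consists of orthogonal transformations. It
is still finite dimensional for Berwald metrics \cite{Szabo} and for Landsberg
metrics \cite{Kozma}. In contrast, the closure of the holonomy group of the
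standard Funk metric is the whole identity component of the diffeomorphism
group of the indicatrix. This is due to Z.~Muzsnay and P.T.~Nagy \cite{MN2015}
in dimension two, and to A.~Mezrag and Z.~Muzsnay \cite{MM} in general.

B.~Hubicska, V.S.~Matveev and Z.~Muzsnay \cite[Theorem 1.1]{HMM} showed that
infinite dimensional holonomy is typical. We give a new proof of their
theorem. They state it for $m\geq 8$; the proof below also covers $m=7$.

\begin{theorem}
  \label{thm:main}
  Let $M$ be a manifold of dimension $n\geq 2$, let $o\in M$, and let $\F$ be
  the set of all $C^\infty$-smooth Finsler metrics on $M$. There is a subset
  $\widetilde{\F}\subset\F$, open and dense in the $C^m$-topology for every
  $7\leq m\leq\infty$, such that each metric in $\widetilde{\F}$ has infinite
  dimensional holonomy group at $o$.
\end{theorem}

As in \cite{HMM}, the result also holds microlocally and for germs, see Remark
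\ref{rem:germs}.

The proof in \cite{HMM} starts from the known holonomy of the Funk plane and
passes to higher dimensions by restriction to planes and polarization. It then
interpolates between a given metric and the Funk metric, and follows the
covariant derivatives of the curvature as rational functions of the parameter.
Our proof needs no model metric. We take one component of the curvature along
one coordinate axis and translate it back to $o$. This gives a curve $\xi_s$
in the holonomy algebra. A short computation (Proposition \ref{prop:pert})
shows that near a given direction, for an \emph{arbitrary} curve $Z_s$ of
vector fields on the indicatrix, an explicit perturbation of the metric turns
$\xi_s$ into exactly $\xi_s+tZ_s$. Density then reduces to the fact that a
matrix has finitely many eigenvalues.

To recognize infinite dimension we keep the criterion of \cite[Theorem
1.2]{HMM}.

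\begin{theorem}
  \label{thm:jets}
  Let $\mathfrak g$ be a Lie algebra of smooth vector fields on a manifold of
  positive dimension. If every $3$-jet of a vector field at some point $p$ is
  the $3$-jet of an element of $\mathfrak g$, then $\dim\mathfrak g=\infty$.
\end{theorem}

In \cite{HMM} this is proved by contradiction, using the analytic structure of
homogeneous spaces. We observe that the classical bracket computation behind
Lie's result on the line (cf.~\cite[Theorem 2.70]{Olver}) proves it directly
in every dimension.

Three further ideas are borrowed. Translating the curvature to a base point is
the idea of W.~Ambrose and I.M.~Singer \cite{AS}; for nonlinear connections
see \cite{Michor, MN2011}. Perturbations which are quadratic in the
coordinates transversal to a curve are a standard tool in the study of generic
geodesic flows, see e.g.~\cite{KT, Visscher}. Obtaining density from a
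determinant which has finitely many zeros in $t$ is taken from \cite{HMM},
where the trick is attributed to \cite{Matveev}.

\section{Preliminaries}
\label{sec:2}

We fix coordinates $(x^1,\dots,x^n)$ which map a neighbourhood of $o$ onto
$\R^n$ and $o$ to the origin, and write $(x,y)$ for the induced coordinates on
$\T M=TM\setminus\{0\}$. The standard basis of $\R^n$ is $e_1,\dots,e_n$, and
\emph{the axis} is the line $\{se_n : s\in\R\}$ in $M$. Repeated indices are
summed from $1$ to $n$, and subscripts $x^i$, $y^i$ denote partial
derivatives. Homogeneous means positively homogeneous in $y$.

\subsection{Finsler metrics and their connection}

A \emph{Finsler metric} is a smooth positive $1$-homogeneous function $F$ on
$\T M$ whose energy $E=\frac12F^2$ has positive definite Hessian
$g_{ij}=E_{y^iy^j}$. The $C^m$-topology on $\F$ is that of $C^m$-convergence
on compact subsets of $\T M$. (For noncompact $M$ one may use instead the
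finer Whitney topology on the unit sphere bundle of an auxiliary Riemannian
metric. The proof is the same, because our perturbations have compact support
there.)

The geodesic coefficients $G^i$ and the horizontal lifts $\delta_j$ of the
coordinate vector fields are defined by
\begin{equation}
  \label{eq:G}
  2g_{il}G^l=y^kE_{x^ky^i}-E_{x^i}, \qquad
  \delta_j=\frac{\partial}{\partial x^j}-G^i_{y^j}\frac{\partial}{\partial y^i}.
\end{equation}
The fields $\delta_j$ are invariant under the dilations $y\mapsto\lambda y$,
$\lambda>0$, and satisfy $\delta_jE=0$; see e.g.~\cite{CS}. We identify vector
fields on the \emph{indicatrix} $\I_x=\{y : F(x,y)=1\}$ with their dilation
invariant extensions. These are the fields $V^i\partial/\partial y^i$ on
$\T_xM$ with $1$-homogeneous coefficients and $E_{y^i}V^i=0$.

\subsection{Parallel translation and curvature along the axis}

The flow of $\delta_j$ is the parallel translation along the $x^j$-lines. In
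particular, the flow of $\delta_n$ gives the translations
$\p_s\colon\T_oM\to\T_{se_n}M$ along the axis, which are $1$-homogeneous
diffeomorphisms preserving $F$. We need only one curvature vector field,
namely $R=[\delta_n,\delta_1]=R^i\partial/\partial y^i$, where
\begin{equation}
  \label{eq:R}
  R^i=G^i_{x^1y^n}-G^i_{x^ny^1}+G^k_{y^n}G^i_{y^ky^1}-G^k_{y^1}G^i_{y^ky^n}.
\end{equation}
It is tangent to the indicatrices, since $RE=0$. Hence the pull-backs
\begin{equation}
  \label{eq:xi}
  \xi_s(F)=\p_s^*R=(d\p_s)^{-1}\circ R\circ\p_s, \qquad s\in\R,
\end{equation}
form a smooth family of vector fields on $\I_o$.

\subsection{The holonomy group and the holonomy algebra}

The parallel translations along piecewise smooth loops based at $o$ form the
\emph{holonomy group} $\Hol_o(F)$, which acts on $\I_o$. The \emph{holonomy
  algebra} $\hol_o(F)$ is the set of vector fields
$\partial_\tau^k\varphi_\tau|_{\tau=0}$, $k\geq1$, where $\varphi_\tau$ is a
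smooth family in $\Hol_o(F)$ such that $\varphi_0=\mathrm{id}$ and the
$\tau$-derivatives of orders $1,\dots,k-1$ vanish at $\tau=0$. This set is a
Lie algebra of vector fields on $\I_o$; indeed, the same is true for any group
of diffeomorphisms of a compact manifold \cite[Section 3]{HM}. As in
\cite{HMM}, the holonomy group is called \emph{infinite dimensional} if
$\dim\hol_o(F)=\infty$.

We have
\begin{equation}
  \label{eq:in_hol}
  \xi_s(F)\in\hol_o(F) \qquad\text{for all } s\in\R.
\end{equation}
To see this, let $Q_\tau$ be the translation around the coordinate square in
the $(x^n,x^1)$-plane with corner $se_n$ and side $\tau$. It is the commutator
of the time-$\tau$ flows of $\delta_n$ and $\delta_1$, so
$Q_\tau=\mathrm{id}+\tau^2R+O(\tau^3)$. The smooth family
$\p_s^{-1}Q_\tau\p_s=\mathrm{id}+\tau^2\xi_s(F)+O(\tau^3)$ lies in
$\Hol_o(F)$, which gives \eqref{eq:in_hol}.

\section{The Finsler metrics perturbed along the axis}
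\label{sec:3}

In this section we show that, near the direction $e_1$, the family
\eqref{eq:xi} can be moved in any way we like.

\begin{proposition}
  \label{prop:pert}
  Let $F\in\F$, and let $Z_s$, $s\in\R$, be a smooth family of vector fields
  on $\I_o$. There are Finsler metrics $F_t$, defined for small $|t|$, with
  $F_0=F$ and $F_t\to F$ in the $C^\infty$-topology as $t\to0$, which agree
  with $F$ over the axis and satisfy
  \begin{equation}
    \label{eq:affine}
    \xi_s(F_t)=\xi_s(F)+tZ_s
  \end{equation}
  for all $(s,y)$ in a neighbourhood of $(0,e_1)$.
\end{proposition}

\begin{proof}
  \emph{The perturbation.} Put $V=(\p_s)_*Z_s$. The coefficients $V^l(s,y)$
  are $1$-homogeneous and satisfy $E_{y^l}V^l=0$, where $E$ and its
  derivatives are taken at $(se_n,y)$. On the half-space $y^1>0$ define the
  smooth $2$-homogeneous functions
  \begin{displaymath}
    A^l(s,y)=\int_0^{y^n}V^l(s,y^1,\dots,y^{n-1},\tau)\,d\tau,
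    \qquad
    \phi_k(s,y)=E_{y^l}A^l_{y^k}.
  \end{displaymath}
  Then $A^l_{y^n}=V^l$, and so $\phi_n=0$. Euler's identity gives
  $y^k\phi_k=2E_{y^l}A^l$. Differentiating this with respect to $y^i$ we get
  $\phi_i+y^k(\phi_k)_{y^i}=2g_{il}A^l+2\phi_i$, that is,
  \begin{equation}
    \label{eq:key}
    y^k(\phi_k)_{y^i}-\phi_i=2g_{il}A^l.
  \end{equation}
  Let $\chi$ be a smooth $0$-homogeneous function on $\T M$ which equals $1$
  on an open neighbourhood $\Omega$ of $(o,e_1)$, and whose support is compact
  modulo dilations and lies in the part $y^1>0$ of the chart. Set
  \begin{equation}
    \label{eq:h}
    h=\chi\cdot x^1\Bigl(\tfrac12x^1\phi_1(x^n,y)
    +\sum_{1<k<n}x^k\phi_k(x^n,y)\Bigr),
    \qquad \tfrac12F_t^2=E+th.
  \end{equation}
  The function $h$ is $2$-homogeneous. By compactness of its support modulo
  dilations, $F_t$ is a Finsler metric for small $|t|$, and $F_t\to F$ in the
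  $C^\infty$-topology.

  Since $h$ is quadratic in $x^1,\dots,x^{n-1}$ up to smooth coefficients, $h$
  and all $h_{x^k}$ vanish over the axis, together with their $y$-derivatives.
  In particular $F_t=F$ there. Moreover, at the points of $\Omega$ over the
  axis,
  \begin{equation}
    \label{eq:hess}
    h_{x^1x^k}=\phi_k, \qquad k=1,\dots,n;
  \end{equation}
  for $k=n$ both sides are zero.

  \smallskip

  \emph{Its effect on the curvature.} Let $G^l+\Gamma^l$ be the geodesic
  coefficients of $F_t$. Subtracting the equations \eqref{eq:G} for $F_t$ and
  for $F$, we obtain
  \begin{equation}
    \label{eq:Gamma}
    2g_{il}\Gamma^l=t\bigl(y^kh_{x^ky^i}-h_{x^i}
    -2h_{y^iy^l}(G^l+\Gamma^l)\bigr).
  \end{equation}
  Thus $\Gamma^l$ vanishes over the axis, and so do its derivatives with
  respect to $y$ and $x^n$. Consequently $F_t$ and $F$ have the same
  translations $\p_s$, and over the axis only the first term of \eqref{eq:R}
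  changes: the curvature field of $F_t$ has the coefficients
  $R^l+\Gamma^l_{x^1y^n}$.

  Differentiate \eqref{eq:Gamma} with respect to $x^1$ at a point of $\Omega$
  over the axis. The last term contributes nothing, and \eqref{eq:hess} and
  \eqref{eq:key} give
  \begin{displaymath}
    2g_{il}\Gamma^l_{x^1}=t\bigl(y^k(\phi_k)_{y^i}-\phi_i\bigr)=2t\,g_{il}A^l.
  \end{displaymath}
  Hence $\Gamma^l_{x^1}=tA^l$ and $\Gamma^l_{x^1y^n}=tV^l$. So at these points
  the curvature field of $F_t$ is $R+tV$. For $(s,y)$ near $(0,e_1)$ we have
  $\p_s(y)\in\Omega$, and pulling back by $\p_s$ yields \eqref{eq:affine}.
\end{proof}

\section{Openness and density of metrics with infinite dimensional holonomy}
\label{sec:4}

\subsection{Proof of Theorem \ref{thm:jets}}

Choose coordinates centred at $p$ and call the first one $w$. Write $O(k)$ for
a vector field whose $(k-1)$-jet at $p$ is zero; the bracket of an $O(k)$ and
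an $O(l)$ is an $O(k+l-1)$. By assumption, for $k=2$ and $k=3$ the algebra
$\mathfrak g$ contains a field
\begin{displaymath}
  X_k=w^k\partial_w+O(k+1).
\end{displaymath}
If it contains such a field for some $k\geq3$, then it contains
\begin{displaymath}
  [X_2,X_k]=(k-2)\,w^{k+1}\partial_w+O(k+2),
\end{displaymath}
and therefore such a field for $k+1$. The fields $X_2,X_3,X_4,\dots$ vanish at
$p$ to different orders, so they are linearly independent. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Radial projection identifies the indicatrix $\I_o$ of any metric with the
sphere of rays in $T_oM$. Let $J$ be the space of $3$-jets of vector fields on
this sphere at the ray of $e_1$, and let $N=\dim J$. For a vector field $Z$ on
$\I_o$ denote its $3$-jet at this ray by $j(Z)\in J$. It is a linear function,
independent of the metric, of the derivatives of order at most $3$ of the
coefficients $Z^i$ at $e_1$. We define
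\begin{displaymath}
  \widetilde{\F}=\bigl\{F\in\F :
  \text{the jets } j(\xi_s(F)),\ s\in\R, \text{ span } J\bigr\}
\end{displaymath}
and check the three required properties.

\smallskip

\emph{i) The holonomy group of every $F\in\widetilde{\F}$ is infinite
  dimensional.} By \eqref{eq:in_hol} we have $j(\hol_o(F))=J$, so Theorem
\ref{thm:jets} applies to $\hol_o(F)$.

\smallskip

\emph{ii) The set $\widetilde{\F}$ is dense in the $C^\infty$-topology, and
  hence in every $C^m$-topology.} Let $F\in\F$. Choose vector fields
$Y_0,\dots,Y_{N-1}$ on $\I_o$ whose jets $j(Y_a)$ form a basis of $J$, and
apply Proposition \ref{prop:pert} to $Z_s=\sum_{a=0}^{N-1}s^aY_a/a!$. By
\eqref{eq:affine}, the curves $\gamma_t(s)=j(\xi_s(F_t))$ in $J$ have the
$s$-derivatives
\begin{equation}
  \label{eq:wronski}
  \gamma_t^{(a)}(0)=\gamma_0^{(a)}(0)+t\,j(Y_a), \qquad a=0,\dots,N-1.
\end{equation}
In the chosen basis these $N$ vectors are the columns of a matrix
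$W+t\,\mathrm{Id}$, where $W$ does not depend on $t$. This matrix is
invertible unless $-t$ is an eigenvalue of $W$, so it is invertible for all
sufficiently small $t\neq0$. The linear span of the curve $\gamma_t$ contains
the vectors \eqref{eq:wronski}. Therefore $F_t\in\widetilde{\F}$ for all
sufficiently small $t\neq0$, while $F_t\to F$ as $t\to0$.

\smallskip

\emph{iii) The set $\widetilde{\F}$ is open in the $C^7$-topology, and hence
  in the $C^m$-topology for $m\geq7$.} Let $F\in\widetilde{\F}$, and choose
$s_1,\dots,s_N$ such that the jets $j(\xi_{s_a}(F))$ form a basis of $J$. By
\eqref{eq:G}, the fields $\delta_1$ and $\delta_n$ involve derivatives of $F$
of order at most $3$. On compact sets, a $C^7$-small change of $F$ therefore
causes a $C^4$-small change of these fields. This gives a $C^3$-small change
of their bracket $R$ and, by the continuous dependence of flows on vector
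fields, a $C^4$-small change of each $\p_{s_a}$. By \eqref{eq:xi}, the change
of each $\xi_{s_a}$ is $C^3$-small near $e_1$. Hence the $N$ jets remain a
basis. \qed

\begin{remark}
  \label{rem:germs}
  The construction is microlocal. Any nonzero vector at $o$ equals $e_1$ in
  suitable coordinates, and $\chi$ in \eqref{eq:h} may be supported in an
  arbitrarily small conic neighbourhood of it. Since $\p_s$ comes from the
  flow of $\delta_n$, the $a$th derivative of $\xi_s$ at $s=0$ is the
  restriction of $(\operatorname{ad}\delta_n)^aR$ to $\I_o$, which is the
  $a$th horizontal Berwald covariant derivative of $R$ in the direction
  $\partial/\partial x^n$. Thus \eqref{eq:wronski} and Theorem \ref{thm:jets}
  show that, for small $t\neq0$, already the \emph{infinitesimal} holonomy
  algebra of $F_t$ at $o$, generated by the curvature fields and their
  covariant derivatives, is infinite dimensional. The independence of the
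  vectors \eqref{eq:wronski} is an open condition on a finite jet of the
  metric at $(o,e_1)$. It implies that the restriction of the metric to any
  neighbourhood of $o$ has infinite dimensional holonomy group.
\end{remark}

\end{document}
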